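\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Cor}[Theor]{Corollary}
\newtheorem{Q}{Question}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{The possible end structures of a weak solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Fokkink and Lukina constructed weak solenoids with a $1$-ended generic leaf, uncountably many $2$-ended leaves and one $2n$-ended leaf. We determine all possibilities for the class of end spaces of the leaves of a weak solenoid, together with the end space of the generic leaf and that of almost every leaf. Unless the generic leaf has $2$ ends, the two typical end spaces are independent, and a class containing them occurs if and only if it is analytic. In particular, the generic leaf can have $1$ end while almost every leaf has $2$ ends or a Cantor set of ends. Over closed orientable hyperbolic surfaces we obtain the corresponding classification for the homeomorphism types of the leaves.
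\end{abstract}

\maketitle

\section{Introduction}

A \emph{weak solenoid} is the inverse limit $X_\infty$ of a sequence $X_0\leftarrow X_1\leftarrow\cdots$ of closed connected smooth manifolds and covering maps of degree at least $2$. It fibres over $X_0$ with a Cantor set fibre $\fX$, and its path components are the leaves of a minimal foliation. The uniform measures on the fibres of $X_n\to X_0$ define an ergodic invariant probability measure $\mu$ on $\fX$. We say that the \emph{generic} leaf has a property if the leaves through a residual subset of $\fX$ have it. The words \emph{almost every} leaf refer to $\mu$.

Denote by $\one$, $\two$ and $\Can$ a point, a two-point space and the Cantor set. The end space of almost every leaf is one of these three by Ghys \cite{G}, and so is that of the generic leaf by Cantwell and Conlon \cite{CC}. Blanc \cite{B} proved that a $2$-ended generic leaf forces all leaves to have at most $2$ ends, and almost every leaf to have $2$. For each $n>1$, Clark, Fokkink and Lukina \cite{CFL} found a weak solenoid with a $1$-ended generic leaf, uncountably many $2$-ended leaves and a single $2n$-ended leaf. Prompted by a foliated space with a $1$-ended generic leaf announced by Blanc, they asked whether in a solenoid the generic leaf and almost every leaf must have the same ends.

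The strongest later realisation results known to us are due to Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} and to Alvarez and Brum \cite{AB}. They determine which individual surfaces can accompany a given generic leaf, and construct weak solenoids containing all of them at once. In \cite{ABMP} it is also shown that any countable sequence of non-compact orientable surfaces can be realised with all remaining leaves planes. Its authors leave open which families in general are exactly the leaves of such a lamination, and whether there is any obstruction.

In this paper we settle these problems for weak solenoids. By an \emph{end space} we mean a non-empty compact subset of $\Can$, up to homeomorphism. A class of end spaces or of surfaces is \emph{analytic} if it can be parametrised in a Borel way, with repetitions permitted (Section \ref{ss:borel}). Every countable class is analytic, and so is the class of all end spaces.

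\begin{Theor}\label{T1}
Let $\mathcal E$ be a class of end spaces, and let $T,M\in\mathcal E$. There is a weak solenoid in which $\mathcal E$ is exactly the class of end spaces of leaves, the generic leaf has end space $T$, and almost every leaf has end space $M$, if and only if
\begin{enumerate}
\item $\mathcal E$ is analytic,
\item $T,M\in\{\one,\two,\Can\}$, and
\item if $T=\two$, then $M=\two$ and $\mathcal E\subset\{\one,\two\}$.
\end{enumerate}
The base can always be taken to be the surface of genus $2$.
\end{Theor}

We deduce this from a classification of the leaves themselves. For each of the five surfaces $T$ below, the last column lists the non-compact connected orientable surfaces which we call \emph{allowed by $T$}.
\begin{center}\small
\begin{tabular}{l|l|l}
$T$ & description & surfaces allowed by $T$\\ \hline
plane & $\one$, genus $0$ & all\\
Cantor tree & $\Can$, genus $0$ & those with no isolated planar end\\
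Loch Ness monster & $\one$, no planar end & those with no planar end\\
blooming Cantor tree & $\Can$, no planar end & those with no planar end\\
ladder & $\two$, no planar end & ladder, Loch Ness monster
\end{tabular}
\end{center}

\begin{Theor}\label{T2}
Let $\mathcal S$ be a class of homeomorphism types of surfaces, and let $T,M\in\mathcal S$. The following are equivalent.
\begin{enumerate}
\item There is a weak solenoid over a closed orientable surface of genus at least $2$ in which $\mathcal S$ is exactly the class of leaves, the generic leaf is $T$, and almost every leaf is $M$.
\item The class $\mathcal S$ is analytic, $T$ and $M$ are among the five surfaces above, and every member of $\mathcal S$ is allowed by $T$.
\end{enumerate}
\end{Theor}

We also control how often each leaf occurs.

\begin{Theor}\label{T3}
\begin{enumerate}
\item Let $T$ and $M$ be among the five surfaces, with $T$ not the ladder and $M$ allowed by $T$. Let $(S_z)_{z\in Z}$ be a Borel family of surfaces allowed by $T$. Then there is a weak solenoid over the surface of genus $2$ with pairwise distinct leaves $L_z\cong S_z$, $z\in Z$, in which every other leaf is $T$ or $M$, the generic leaf is $T$, and almost every leaf is $M$.
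\item If the generic leaf of a weak solenoid has $2$ ends, then so do all leaves apart from at most two, which have $1$ end. The number of exceptions can be $0$, $1$ or $2$.
\end{enumerate}
\end{Theor}

The bound in (2) fails for general minimal foliated spaces, since Blanc \cite{B} has an example with four $1$-ended leaves. Taking $T$ in (1) to be the Loch Ness monster gives the following. The main theorem of \cite{CFL} is the case $m_2=2^{\aleph_0}$, $m_{2n}=1$ of its first assertion.

\begin{Cor}
For $k\ge2$ let $m_k\in\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$. There is a weak solenoid with exactly $m_k$ leaves with $k$ ends for every $k\ge 2$, in which all other leaves, including the generic one, have $1$ end. If $m_2=2^{\aleph_0}$, one can also arrange that almost every leaf has $2$ ends.
\end{Cor}

To prove Theorem \ref{T3}(1) we build $X_{n+1}$ from two coverings of $X_n$, cut and reglued along a curve as in Schori's example \cite{S}. One covering carries nearly all the measure and produces $M$. The other produces $T$, and contains finitely many graphs which grow into the leaves $L_z$. As in \cite{CFL}, we read off the ends of a leaf from its projections to finite Schreier graphs. The idea of indexing growing subgraphs by a forest comes from \cite{ABMP,AB}. A main new point is that a forest with finite levels can encode an arbitrary Borel family without any unwanted branches.

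It is known that generic and almost sure \emph{stabilisers} of a profinite action can differ: see Bergeron and Gaboriau \cite{BG} for free products, and Joseph \cite{J} for surface groups. Our use of a large and a small part in each covering is in the spirit of those examples. Ab\'ert and Elek \cite{AE} constructed a topologically free hyperfinite profinite action of a virtually free group. Hyperfiniteness permits at most $2$ ends almost surely, so their example implicitly has $T=\Can\ne M$ and already answers the question of \cite{CFL} as literally stated. Theorem \ref{T1} covers all seven possible pairs, including those with $T=\one$, which motivated the question.

Section \ref{s:prelim} fixes notation and states the results we quote. Section \ref{s:main} contains the proofs. Section \ref{s:concl} records what remains open.

\section{Preliminaries: Schreier graphs and families of surfaces}\label{s:prelim}

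\subsection{Ends of leaves}

Let $\pi=\pi_1(X_0)$. The points of $X_n$ over the base point are called \emph{vertices}, and form a finite transitive right $\pi$-set $V_n$. Thus $\fX=\varprojlim V_n$, and we write its points as $x=(x_n)$. A \emph{cylinder set} is a set $\{y\in\fX: y_m=x_m\}$. The leaf $L_x$ is the covering of $X_0$ associated to the stabiliser of $x$, which is the intersection of the stabilisers of the $x_n$. Hence every compact subset of $L_x$ embeds in $X_n$ for large $n$. The end space of $L_x$ is that of the Schreier graph of the orbit $x\pi$, for any finite generating set; see \cite[Section 2]{CFL}.

\subsection{Borel families}\label{ss:borel}

A non-compact connected orientable surface is classified by its genus $g$, its end space $E$, and the closed set $E^*\subset E$ of non-planar ends. The only relation between these is that $g=\infty$ exactly when $E^*\ne\emptyset$ \cite{R}.

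Identify $\Can$ with $\{0,1\}^{\N}$. A \emph{Borel family} of surfaces is a family of such triples $(g_z,E_z,E_z^*)$ with $E_z\subset\Can$, indexed by a standard Borel space $Z$, such that $z\mapsto g_z$ is Borel and the sets
\[
\{z:E_z\cap U\ne\emptyset\},\qquad \{z:E^*_z\cap U\neq\emptyset\}
\]
are Borel for every clopen $U\subset\Can$. For Borel families of end spaces we omit $g_z$ and $E_z^*$. A class is \emph{analytic} if it consists of the homeomorphism types occurring in some Borel family. Since homeomorphism is an analytic relation, it is equivalent to ask that the set of all triples (or all compact sets) representing its members be analytic. For example, the class of countable end spaces is not analytic, by Hurewicz's theorem \cite[27.5]{K}.

\subsection{Known results}\label{ss:known}

We use the following facts.
\begin{itemize}
\item[(K1)] The generic leaf \cite{CC} and almost every leaf \cite{G} of a weak solenoid have end space $\one$, $\two$ or $\Can$. If the base is an orientable surface, each is the open annulus or one of the five surfaces in the table.
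\item[(K2)] Consider a minimal lamination by orientable hyperbolic surfaces. If the generic leaf is not the plane, then no leaf has an isolated planar end. If the generic leaf has positive genus, then no leaf has a planar end \cite[Proposition 2.3]{AB}.
\item[(K3)] Let $\Delta$ be a finitely generated free group or a closed orientable surface group, and let $H\le\Delta$ be finitely generated. Then $H$ is an intersection of subgroups of finite index \cite{H,Sc}. If $H$ contains no conjugate of $\delta\in\Delta$, then the same is true of some subgroup of finite index containing $H$ \cite[Theorem C]{RZ}.
\end{itemize}

\section{Solenoids with prescribed leaves}\label{s:main}

Section \ref{ss:nec} shows that our conditions are necessary. Sections \ref{ss:forest}--\ref{ss:tower} construct the solenoid of Theorem \ref{T3}(1) when $T$ is the plane or the Cantor tree, and Section \ref{ss:leaves} identifies its leaves. The theorems are deduced in Section \ref{ss:proofs}.

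\subsection{Restrictions on the leaves}\label{ss:nec}

\begin{Lemma}\label{L:analytic}
The end spaces of the leaves of a weak solenoid form an analytic class. If the base is an orientable surface, so do the leaves.
\end{Lemma}

\begin{proof}
Enumerate $\pi=\{h_1,h_2,\dots\}$ and let $x\in\fX$. For an end $e$ of the Schreier graph of $x$ and $r\geq1$, remove the $r$-ball about $x$, and let $k_r$ be the least $k$ such that $xh_k$ lies in the component containing $e$. Then $e\mapsto 0^{k_1}10^{k_2}1\cdots$ is a homeomorphism of the end space onto a set $E_x\subset\Can$. The statement that some end has given values $k_1,\dots,k_r$ is built from the closed conditions $xh=xh'$ by countable Boolean operations. So $(E_x)_{x\in\fX}$ is a Borel family.

For surfaces, lift a triangulation of $X_0$ to $L_x$; the lift is described by the same closed conditions. The genus is the supremum of the genera of regular neighbourhoods of finite subcomplexes. One of the above components contains a non-planar end exactly when such neighbourhoods of positive genus occur arbitrarily far out in it. These are again Borel conditions on $x$.
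\end{proof}

\begin{Lemma}\label{L:annulus}
Over an orientable surface of genus at least $2$, the set of $x$ for which $L_x$ is an annulus is meagre and null.
\end{Lemma}

\begin{proof}
Otherwise, for some $\gamma\ne1$, the Borel set $Y$ of points with stabiliser $\langle\gamma\rangle$ is non-meagre or non-null. So there is a cylinder set $U$ in which $Y$ is residual or has more than half the measure. Each $h$ in the finite index subgroup preserving $U$ satisfies $Yh\cap Y\ne\emptyset$, and hence normalises $\langle\gamma\rangle$. But this normaliser is cyclic, so has infinite index.
\end{proof}

\begin{Prop}\label{P:two}
If the generic leaf of a weak solenoid has $2$ ends, then every leaf has $1$ or $2$ ends, and at most two leaves have $1$ end.
\end{Prop}

\begin{proof}
Let $Y$ be the set of $y\in\fX$ such that $L_y$ has $2$ ends and every element fixing $y$ fixes a neighbourhood of $y$. It is invariant, and it is residual because boundaries of fixed point sets are nowhere dense. For $y\in Y$ and any radius, the labelled ball about $y$ is isomorphic to the one about any sufficiently close point.

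For $r\ge1$ and $h,h'\in\pi$, consider the set of $y\in Y$ such that $yh$ and $yh'$ lie in different infinite components of the complement of the $r$-ball $K_y$ about $y$. Failure of this condition is visible in a finite ball, so the set is closed in $Y$. These countably many sets cover $Y$. By Baire's theorem one of them contains $Y\cap U$, where $U=\{y:y_m=x_m\}$ and $x\in Y$. Increasing $m$, we may assume that every $K_y$, $y\in U$, maps bijectively onto the $r$-ball about $x_m$. These balls are then pairwise disjoint. Indeed, if $yk=y'k'$ with $|k|,|k'|\le r$, then $x_mk=x_mk'$, so $y'k=y'k'=yk$.

Let $\pi_m$ be the stabiliser of $x_m$. Let $S$ be its symmetric generating set given by a geodesic spanning tree, rooted at $x_m$, in the Schreier graph of $V_m$. The loop of $s\in S$ consists of a geodesic, an edge and a geodesic. So its lift from $y\in U$ to $ys$ meets none of the balls except $K_y$ and $K_{ys}$.

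We claim that $|yS\cup\{y\}|\le3$ for $y\in Y\cap U$. Every other ball in this leaf separates the two ends, and so lies in one of the two infinite components of the complement of $K_y$. If the claim fails, there are distinct $y',y''\in yS$ whose balls lie in the same component. A ray from $K_y$ to the end of that component meets $K_{y'}\cup K_{y''}$, say for the last time in $K_{y'}$. Take the union of the other infinite component, $K_y$, the lifted loop from $y$ to $y'$, $K_{y'}$, and the tail of the ray. It connects the two ends and misses $K_{y''}$, a contradiction.

The inequality is a closed condition. So it holds on $U$, and therefore on the image $U_n\subset V_n$ of $U$ for $n\ge m$. Ignoring loops and multiple edges, the Schreier graphs of $(\pi_m,S)$ on $U$ are thus lines or rays, and the one on $U_n$ is a path or a cycle. The initial point of a ray maps to a vertex of $U_n$ with at most one neighbour, and there are at most two such vertices. Since $n$ is arbitrary, there are at most two rays. Finally, each leaf covers $X_m$ and meets $U$ in one $\pi_m$-orbit, so these graphs have the same ends as the leaves.
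\end{proof}

\subsection{The forest of a Borel family}\label{ss:forest}

A \emph{pair} is a non-empty compact totally disconnected metrisable space $R$ with a closed subset $R^*$ of \emph{marked} points. A \emph{quotient map} of pairs is a continuous surjection which maps the marked set onto the marked set.

A \emph{forest} consists of finite sets $I_0=\emptyset,I_1,I_2,\dots$ of nodes, where each $j\in I_{n+1}$ either is a \emph{root} or has a \emph{parent} $i\in I_n$. Each node $j$ carries a finite pair $R_j$. If $j$ is a root, $R_j$ is a point; otherwise a quotient map $R_j\to R_i$ is given. A \emph{branch} is an infinite sequence $(i_n)_{n\ge n_0}$ which starts at a root and in which each node is the parent of the next.

The next proof follows a provisional guess for $z$ which can always be corrected later. It is similar in spirit to constructions of computable copies of Boolean algebras, such as \cite{DJ}.

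\begin{Prop}\label{P:forest}
For every Borel family $(g_z,E_z,E_z^*)_{z\in Z}$ there are a forest and a bijection from $Z$ onto its set of branches such that, if $z$ corresponds to $(i_n)$, then $(E_z,E_z^*)\cong\varprojlim(R_{i_n},R_{i_n}^*)$, and $g_z$ depends only on the root of $(i_n)$.
\end{Prop}

\begin{proof}
For clopen $U\subset\Can$, the numbers $|U\cap E_z^*|$ and $|U\cap E_z\setminus E_z^*|$, with values in $\{0,1,\dots,\infty\}$, are Borel functions of $z$. For instance, the second is at least $k$ exactly when $U$ contains $k$ disjoint clopen sets which meet $E_z$ and miss $E_z^*$. Give $Z$ a zero-dimensional Polish topology in which these countably many functions and $g_z$ are locally constant \cite[Section 13.A]{K}, and fix a complete metric.

The \emph{type} of a quotient map $\phi:E\to R$ onto a finite pair is the vector
\[
\tau(\phi)=\big(|\phi^{-1}(e)\cap E^*|,\ |\phi^{-1}(e)\setminus E^*|\big)_{e\in R}.
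\]
Types are ordered coordinatewise.

\smallskip
\emph{Claim. Let $\phi:E\to R$, $\phi':E'\to R$ and $q:R'\to R$ be quotient maps, with $R'$ finite and $\tau(\phi)\le\tau(\phi')$. If $\phi$ lifts to a quotient map onto $R'$, then so does $\phi'$.}

Suppose $q^{-1}(e)$ has $k$ marked and $l$ unmarked points. Then $\phi^{-1}(e)$, and hence $\phi'^{-1}(e)$, contains $k$ marked and $l$ unmarked points. Choose disjoint clopen neighbourhoods of these in $\phi'^{-1}(e)$, the last $l$ containing no marked point, and add the rest of $\phi'^{-1}(e)$ to the first neighbourhood. This is harmless also when $k=0$, since then $e$ is unmarked and $\phi'^{-1}(e)$ has no marked points. These partitions define the lift, and the claim follows.

\smallskip
A \emph{state} consists of a non-empty clopen set $W\subset Z$, a finite pair $R$, and quotient maps $\phi_z:E_z\to R$ for $z\in W$. We require $\phi_z$ to be the restriction of a locally constant map on $\Can$ which depends on $z$ in a locally constant way. Then $\tau(\phi_z)$ is locally constant too. The state is \emph{centred} at $w\in W$ if $\tau(\phi_w)\le\tau(\phi_z)$ for all $z\in W$.

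Every state splits into finitely many centred states. Indeed, by Dickson's lemma for finite products of well-ordered sets, the set of types which occur has finitely many minimal elements $t_1,\dots,t_s$, and each type which occurs dominates one of them. Sort the points $z$ by the first $j$ with $t_j\le\tau(\phi_z)$. The $j$-th part contains a point of type $t_j$, which we choose as its centre.

Partition $Z$ by the value of $g_z$ into clopen sets $Z_1,Z_2,\dots$. Each non-empty $Z_n$ is a state with $R$ a point. Split it into finitely many centred states, and make these the roots of level $n$.

Suppose that a node of level $n$ is a state $(W,R,\phi)$ with centre $w$. Using finer and finer clopen partitions of $E_w$, choose finite quotients $R=R^0\leftarrow R^1\leftarrow\cdots$ of $E_w$ which begin with $\phi_w$ and have inverse limit $(E_w,E_w^*)$. Continue the node by an infinite chain of nodes carrying $R^1,R^2,\dots$, called its \emph{spine}.

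Partition the open set $W\setminus\{w\}$ into clopen sets $W_1,W_2,\dots$ of diameter at most $2^{-n}$, some of which may be empty. For $z\in W_k$, the claim gives a quotient map $\psi_z:E_z\to R^k$ lifting $\phi_z$. Take the first one in a fixed enumeration of the locally constant maps $\Can\to R^k$. Whether a given map qualifies depends, locally in $z$, only on which of finitely many clopen sets meet $E_z$ and $E_z^*$. So $\psi_z$ is locally constant in $z$. Put
\[
\phi'_z(e)=\big(\psi_z(e),\ \text{the first $n$ digits of $e$}\big).
\]
There are finitely many possibilities for the image of $(E_z,E^*_z)$ under $\phi'_z$, and each is a pair with a quotient map to $R^k$. Split $W_k$ according to this image, and then into finitely many centred states. Make these states nodes of level $n+k+1$, whose parent is the node of the spine carrying $R^k$. Repeat the procedure for every new state. Each node has finitely many children, so all levels are finite.

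A branch which passes through finitely many states ends in a spine. Assign to it the centre of its last state; the inverse limit is then correct by construction. Any other branch passes through infinitely many states, whose sets are closed and nested, with diameters tending to $0$. Assign to it their unique common point $z$. The maps $\phi_z$ of these states are compatible quotient maps which separate the points of $E_z$, so they identify $(E_z,E_z^*)$ with the inverse limit. Finally, the set $W$ of a state is the disjoint union of its centre and the sets of the states attached to its spine. So the assignment is a bijection onto $Z$.
\end{proof}

\subsection{Coverings of the genus $2$ surface}

From now on $X_0$ is the surface of genus $2$, obtained from an octagon, with
\[
\pi=\langle a,\alpha,b,\beta\mid a\alpha a^{-1}\alpha^{-1}b\beta b^{-1}\beta^{-1}\rangle.
\]
The segments joining the midpoints of the two $a$-sides and of the two $b$-sides give disjoint simple closed curves $c$ and $c'$. They cut $X_0$ into a four-holed sphere. If $u$ is a vertex of a covering and $u\alpha=u$, then the lift $c(u)$ of $c$ which crosses the $a$-edge ending at $u$ is closed of degree one. The $a$-cycle through $u$ crosses $c(u)$ exactly once, so $c(u)$ is non-separating.

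Until Section \ref{ss:proofs}, $T$ is the plane or the Cantor tree. Put
\[
\begin{array}{lll}
\Gamma=\pi,& F=\langle a,\alpha\rangle&\text{if $T$ is the plane},\\
\Gamma=\pi/\langle\!\langle\alpha,\beta\rangle\!\rangle,& F=\langle a,b\rangle=\Gamma&\text{if $T$ is the Cantor tree}.
\end{array}
\]
We use only coverings on whose vertices $\pi$ acts through $\Gamma$. A leaf with trivial stabilisers in $\Gamma$ is then homeomorphic to $T$.

The group $F$ is free of rank $2$ and is malnormal: $F\cap hFh^{-1}=1$ for $h\in\Gamma\setminus F$. In the first case, this is because $\pi=F*_{\Z}\langle b,\beta\rangle$. An element of the intersection fixes two edges at a vertex of the second type in the Bass--Serre tree, and the amalgamated subgroup is malnormal in $\langle b,\beta\rangle$.

We describe subgroups of $F$ by graphs, following Stallings \cite{St}. An \emph{$F$-graph} has directed edges labelled by the two generators of $F$, with at most one incoming and one outgoing edge of each label at each vertex. A missing half-edge is called a \emph{slot}. A connected $F$-graph $G$ with base vertex $v$ determines a subgroup $H=\pi_1(G,v)\le F$. The Schreier graph of $H\bs F$ is $G$ with an infinite tree hanging from each slot.

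\begin{Lemma}\label{L:arc}
Let an $F$-graph $G$ map, preserving labels, to a finite connected Schreier graph $\Lambda$ of $F$. Given two distinct slots of $G$ and $N\geq 1$, one can join the slots by a new arc whose label contains $a^{\pm N}$, so that the result is an $F$-graph to which the map extends.
\end{Lemma}

\begin{proof}
Take a word leading in $\Lambda$ between the images of the two vertices. Permitting zero exponents, write it as a product of at least two alternating powers of the generators, beginning and ending with the generators required by the slots. For some $m\geq1$ the $m$-th powers of both generators act trivially on $\Lambda$. Add multiples of $m$ to the exponents so that all have absolute value at least $N$, and the first and last have the signs required by the slots.
\end{proof}

The next lemma plays the role of the relative residual finiteness in \cite{ABMP}.

\begin{Lemma}\label{L:cover}
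Let $V$ be a finite transitive $\Gamma$-set, let $\Delta$ be the stabiliser of $u\in V$, and let $H\le\Delta$ be finitely generated. Given $n$ and a finite set $P\subset H\bs\Gamma$, there is a subgroup $H'$ of finite index, with $H\le H'\le\Delta$, such that
\begin{itemize}
\item[(B1)] $H\bs\Gamma\to H'\bs\Gamma$ is injective on $P$;
\item[(B2)] if $\gamma\in\Gamma$ has length at most $n$ and fixes a point of $H'\bs\Gamma$, then it fixes a point of $H\bs\Gamma$ with the same image in $V=\Delta\bs\Gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
Condition (B1) asks that $H'$ omit finitely many elements which are not in $H$. For (B2), consider the finitely many pairs $(\gamma,uh)$ with $|\gamma|\le n$ and $uh\gamma=uh$, and put $\delta=h\gamma h^{-1}\in\Delta$. Then $\gamma$ fixes a point of $H'\bs\Gamma$ over $uh$ exactly when $H'$ contains a $\Delta$-conjugate of $\delta$, and likewise for $H$. Apply (K3) in $\Delta$ to each requirement, and intersect the resulting subgroups.
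\end{proof}

\subsection{The inverse sequence}\label{ss:tower}

Fix $M$ and $(S_z)$ as in Theorem \ref{T3}(1), and take the forest of Proposition \ref{P:forest}. We construct $X_n$ together with a vertex $u_n$ and disjoint finite connected $F$-graphs $C_i$, $i\in I_n$, called \emph{cores}. They are subgraphs of the Schreier graph $\Lambda_n$ of the orbit $u_nF$. If $M\neq T$, we also keep $u_n\alpha=u_n$. We start with the base point $u_0\in X_0$ and no cores, and describe the step from $n$ to $n+1$.

\subsubsection{The new cores}\label{sss:cores}

For $j\in I_{n+1}$ with parent $i$, start with a separate copy of $C_i$ and its map to $\Lambda_n$. For a root $j$, start with a single vertex mapped to $u_n$. We obtain $C_j$ by adding arcs one at a time, using Lemma \ref{L:arc}. We always take $N\ge n+3$, and large enough to supply the slots needed below.

\emph{Suppose $T$ is the plane.} An $F$-graph is immersed in $X_0$, so it thickens to an oriented surface with boundary, and each slot points to a boundary component. We arrange that the boundary circles for $C_i$ are indexed by $R_i$, and that each has at least two slots.

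Joining two slots of one circle splits that circle in two. Both new circles have at least two slots, since a vertex between two $a$-edges of the arc has a slot on each side. Splitting a circle and then joining the two resulting circles adds a handle and leaves one circle. For a root of finite genus $g$ we add $g$ handles, and for a root of infinite genus none. If $j$ has parent $i$, we treat each circle $e\in R_i$ separately. We add one handle if $e$ is marked, and then split the circle into circles indexed by the preimages of $e$ in $R_j$.

\emph{Suppose $T$ is the Cantor tree.} We assign disjoint sets of at least two slots of $C_i$ to some points of $R_i$, including all the marked ones. For a root of finite genus $g$ we add $g$ arcs, and for a root of infinite genus none. All slots are then assigned to the single point of $R_j$.

If $j$ has parent $i$, we do the following for each marked $e\in R_i$. Join two slots of $e$ by an arc, join every other slot of $e$ to a slot of this arc, and join two more slots of this arc to each other. The added part $J_e$ is connected and contains a cycle. Distribute its slots among the preimages of $e$ in $R_j$, at least two to each. Slots assigned to unmarked points are never filled in later cores.

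\subsubsection{The covering $B_{n+1}$}

Take a new vertex $v$, mapped to $u_n$. If $T$ is the plane and $M\ne T$, give it an $\alpha$-loop. Join $v$ and the graphs $C_j$, $j\in I_{n+1}$, in a chain by arcs of length greater than $n$. This gives a finite connected $F$-graph $G$ which maps to $\Lambda_n$ and still has a slot. Let $G^-\subset G$ consist of the copies of the cores of level $n$, the starting vertices of the roots, and $v$ with its loop, if any. Then
\begin{itemize}
\item[(S)] a reduced path in $G$ of length between $1$ and $n$ lies in $G^-$ if its endpoints lie in $G^-$, or if it is closed and cyclically reduced.
\end{itemize}
Indeed, otherwise consider the last added arc of which the path uses an edge. The path must traverse all of this arc, which is too long.

Let $H=\pi_1(G,v)$. It fixes $u_n$ and has infinite index, and the vertices of $G$ lie in $H\bs F\subset H\bs\Gamma$. Apply Lemma \ref{L:cover} to $V_n$, with $P$ containing the $n$-neighbourhood of these vertices. Let $B_{n+1}\to X_n$ be the covering given by $H'$. It contains $G$. By enlarging $P$ we also ensure that
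\begin{itemize}
\item[(B3)] the degree of $B_{n+1}\to X_n$ exceeds $2^n$ times the number of vertices of $G$.
\end{itemize}
If $M=T$, put $X_{n+1}=B_{n+1}$ and $u_{n+1}=v$. This completes the step in that case.

\subsubsection{The covering $A_{n+1}$}

Let $M\ne T$. Then $v\alpha=v$ in $B_{n+1}$. Cutting $B_{n+1}$ along $c(v)$ gives a connected surface $B^\circ_{n+1}$ of positive genus with two boundary circles.

We carry along a finite system $\cD_n$ of disjoint simple closed curves in $X_n$ which contains $c(u_n)$, starting with $\cD_0=\{c,c'\}$. It cuts $X_n$ into \emph{pieces}, with dual graph $D_n$. We maintain one of the following two conditions.
\begin{itemize}
\item[(D1)] If $M$ is the Cantor tree, each piece is a sphere with at least three holes.
\item[(D2)] Otherwise let $Q$ be $\Z^2$, $\Z$ or the free group $\langle a,b\rangle$, according as $M$ has end space $\one$, $\two$ or $\Can$. We regard $Q$ as a quotient of $\langle a,b\rangle$ in which $a$ has infinite order. The system $\cD_n$ consists of degree one lifts of $c$ and $c'$. The graph $D_n$ is the Cayley graph of a finite quotient $Q/Q_n$, with some $a$-edges subdivided once. The original vertices are copies of the four-holed sphere of $X_0$, and the subdividing vertices are copies of surfaces $B_m^\circ$, $m\le n$. The curve $c(u_n)$ corresponds to an edge which is not subdivided.
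\end{itemize}

Choose a finite connected regular covering $D'\to D_n$ as follows. In case (D1), it has no cycle of length at most $n$. In case (D2), it is given by a normal subgroup $Q_{n+1}$ of $Q$, contained in $Q_n$, with no non-trivial element of length at most $n$. In both cases we require that
\begin{itemize}
\item[(A1)] its degree is at least $2^n$ times that of $B_{n+1}\to X_n$;
\item[(A2)] the loop in $D_n$ traced by the $a$-cycle through $u_n$ has no closed lift.
\end{itemize}
This is possible by residual finiteness. Indeed, the loop crosses the edge of $c(u_n)$ once, so it is non-trivial in $\pi_1(D_n)$. In case (D2) it passes through each copy of $B_m^\circ$ that it enters, since each boundary circle meets only one $a$-edge. So it represents a non-trivial power of $a$ in $Q$.

Gluing copies of the pieces according to $D'$ gives a connected covering $A_{n+1}\to X_n$, in which all lifts of $c(u_n)$ have degree one. By (A2), some $a$-cycle of $A_{n+1}$ contains two distinct lifts $u'$ and $u_{n+1}$ of $u_n$. Cut $A_{n+1}$ along $c(u')$ to obtain $A_{n+1}^\circ$, and glue crosswise to obtain a connected covering
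\[
X_{n+1}=A^\circ_{n+1}\cup B^\circ_{n+1}\longrightarrow X_n.
\]
The two gluing circles are called the \emph{seams} of level $n+1$.

The only effect of this operation on the Schreier graphs is to exchange the endpoints of the $a$-edges ending at $u'$ and $v$. So the cores are undisturbed. The $a$-cycles through $u'$ and $v$ merge, so the cores lie in $\Lambda_{n+1}$. If $T$ is the Cantor tree, we are in case (D2). Then the $\alpha$- and $\beta$-loops miss $\cD_n$ and lift to loops, so $\pi$ still acts through $\Gamma$.

Let $\cD_{n+1}$ consist of the lifts of $\cD_n$ to $A_{n+1}$, with $c(u')$ replaced by the two seams. In case (D1), add curves which cut $B_{n+1}^\circ$ into pairs of pants. Then (D1) or (D2) persists, and the step is complete.

\subsection{The leaves of the inverse limit}\label{ss:leaves}

Let $X_\infty=\varprojlim X_n$.

\begin{Lemma}\label{L:seams}
For a compact subset $K$ of a leaf, the image of $K$ in $X_n$ misses the seams of level $n$ for all large $n$.
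\end{Lemma}

\begin{proof}
For $m<n$, the seams of level $n$ project to $c(u_m)$, which is disjoint from the seams of level $m$. So a component of the preimage of $c$ in the leaf lies over a seam for at most one level. Only finitely many such components meet $K$.
\end{proof}

Consequently, if one point $x$ of a leaf has $x_n\in A^\circ_n$ for all large $n$, then so does every point of that leaf. We call such leaves \emph{$A$-leaves}. There are none if $M=T$. Also, if a fixed word is read from $x\in\fX$, and $n$ is large with $x_n\in B_n$, then the resulting path in $X_n$ is a path in the covering $B_n$.

\subsubsection{The $A$-leaves}

\begin{Prop}\label{P:A}
Every $A$-leaf $L$ is homeomorphic to $M$.
\end{Prop}

\begin{proof}
Each piece in $A^\circ_{n+1}$ maps homeomorphically onto a piece of $X_n$. So on any compact subset of $L$ the preimage of $\cD_n$ is eventually constant, and in the limit $L$ is cut into compact pieces. Let $D$ be the dual graph. It is locally finite and has the same ends as $L$. Any finite union of pieces embeds in the interior of $A_n^\circ$ for all large $n$.

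In case (D1), a cycle in $D$ would give a cycle of fixed length in the graph $D'$ at every late stage. So $D$ is a tree with all valencies at least $3$. The pieces are planar, so $L$ is the Cantor tree.

In case (D2), $D$ is a subdivision of a Schreier graph of $\langle a,b\rangle$. A word closes up in it exactly when it is trivial in $Q/Q_n$ for all large $n$, that is, trivial in $Q$. So $L$ has the same end space as $Q$. Moreover, $D_n$ is obtained from a covering of $D_1$ by subdividing some edges once. Hence every vertex of $D_n$, and so of $D$, is within $2\operatorname{diam}D_1+1$ of a copy of $B_1^\circ$. This surface has positive genus, so no end of $L$ is planar.
\end{proof}

\subsubsection{The special leaves}

Let $z$ correspond to the branch $(i_n)$. The inclusions $C_{i_n}\to C_{i_{n+1}}$ are sections of the bonding maps. So their union $C_z$ embeds in a leaf, which we call $L_z$.

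\begin{Lemma}\label{L:stab}
The leaves $L_z$ are pairwise distinct. The stabiliser in $\Gamma$ of a vertex $x\in C_z$ is $\pi_1(C_z,x)$.
\end{Lemma}

\begin{proof}
Suppose that $x\gamma=x'\in C_{z'}$. Consider the step from $n$ to $n+1$ for large $n$. Then $x_{n+1},x'_{n+1}\in G^-$, and $x_{n+1}\gamma=x'_{n+1}$ in $B_{n+1}$. By (B1) this equality also holds in $H\bs\Gamma$. Both points lie in $H\bs F$, so $\gamma\in F$. The reduced path between them labelled $\gamma$ avoids the hanging trees, and so lies in $G$. By (S) it lies in $G^-$, and hence in $C_{i_{n+1}}$. Thus the two branches agree at all large levels, so $z=z'$, and the path lies in $C_z$. Taking $x'=x$ gives the second assertion.
\end{proof}

\begin{Prop}\label{P:special}
The leaf $L_z$ is homeomorphic to $S_z$.
\end{Prop}

\begin{proof}
Let $\Lambda$ be the Schreier graph of $\pi_1(C_z,x)\bs F$. It is $C_z$ with a tree hanging from each slot.

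Suppose $T$ is the plane. The covering of $X_0$ with group $F$ is homeomorphic to an open regular neighbourhood of $a\cup\alpha$. So by Lemma \ref{L:stab}, $L_z$ is homeomorphic to the open thickening of $\Lambda$. Enlarge $C_{i_n}$ by the first $n$ levels of the hanging trees attached to it; this does not change its thickening up to homeomorphism. Closed thickenings $N_n$ of these graphs, of increasing widths, exhaust $L_z$ and satisfy $N_n\subset\operatorname{int}N_{n+1}$.

By Section \ref{sss:cores}, $N_{n+1}\setminus\operatorname{int}N_n$ has one component for each $e\in R_{i_n}$. This component is bounded by the circle $e$ and the circles indexed by the preimages of $e$. It has genus $1$ if $e$ is marked, and genus $0$ otherwise. So the ends and the non-planar ends of $L_z$ form the pair $\varprojlim(R_{i_n},R_{i_n}^*)\cong(E_z,E_z^*)$. If $g_z$ is finite, there are no marked points, and the genus is that of the root, namely $g_z$.

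Suppose $T$ is the Cantor tree. Then $L_z$ is glued from four-holed spheres with dual graph $\Lambda$. So its ends are those of $\Lambda$, its non-planar ends are those accumulated by cycles, and its genus is the first Betti number of $\Lambda$, which is $g_z$.

For $e\in R_{i_n}$, let $[e]\subset E_z$ be its preimage. The set $E_z\setminus E_z^*$ is the disjoint union of the clopen sets $[e]$, where $e$ runs over the unmarked points which were assigned slots. Each such $[e]$ is a Cantor set, since $S_z$ has no isolated planar end. The ends of the trees hanging from the slots of $e$ also form a Cantor set, which we map homeomorphically onto $[e]$.

Apart from hanging trees, $\Lambda\setminus C_{i_n}$ has exactly one component $\Omega_e$ for each marked $e\in R_{i_n}$, namely the one containing $J_e$. For $(e_n)\in E_z^*$, the sets $\Omega_{e_n}$ decrease and have empty intersection. So they define one end, which is accumulated by cycles, and we map it to $(e_n)$. Every end outside the hanging trees arises in this way. We have thus defined a bijection onto $E_z$ which takes the non-planar ends onto $E_z^*$. It takes the ends of $\Omega_e$ onto $[e]$, so it is continuous, and hence a homeomorphism.
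\end{proof}

\subsubsection{The other leaves}

\begin{Prop}\label{P:other}
A leaf $L$ which is neither an $A$-leaf nor one of the $L_z$ is homeomorphic to $T$.
\end{Prop}

\begin{proof}
Suppose that $L$ is not an $A$-leaf, and that some $\gamma\ne1$ in $\Gamma$ fixes $x\in L\cap\fX$. We show that $L=L_z$ for some $z$. There are infinitely many $n$ with $x_{n+1}\in B_{n+1}$. If such an $n$ is large, then $\gamma$ fixes $x_{n+1}$ in $B_{n+1}$. By (B2) it fixes a point $y\in H\bs\Gamma$ over $x_n$.

In particular $\gamma$ is conjugate into $F$. Moving $x$ within $L$, we may assume that $\gamma\in F$ is cyclically reduced, and repeat the argument. By malnormality, $y$ now lies in $H\bs F$. The loop at $y$ labelled $\gamma$ avoids the hanging trees, so it lies in $G$, and by (S) it lies in $G^-$.

If $y=v$, then $M\ne T$ and $x_n=u_n$, so $x_m=u_m\in A_m^\circ$ for $1\le m\le n$. This is impossible for large $n$. So the loop lies in a copy of a core of level $n$. We have shown that there is $n_0$ such that, for $n\ge n_0$,
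\[
x_{n+1}\in B_{n+1}\ \Longrightarrow\ \text{the $\gamma$-loop at $x_n$ lies in a core $C_{i_n}$ with $i_n\in I_n$}.
\]
The conclusion implies that $x_n\in B_n$. So, by downward induction from arbitrarily large levels, it holds for all $n\ge n_0$.

By (S), for large $n$ the $\gamma$-loop at $x_{n+1}$ lies in the copy of the parent's core inside $C_{i_{n+1}}$. Cores of the same level are disjoint, so the parent is $i_n$, and $x_{n+1}$ is the copy of $x_n$. Thus the $i_n$ form the tail of the branch of some $z$, and $x\in C_z$.
\end{proof}

\subsubsection{Category and measure}

\begin{Prop}\label{P:generic}
The generic leaf of $X_\infty$ is $T$, and almost every leaf is $M$.
\end{Prop}

\begin{proof}
Let $Y_m$ be the closed set of $x\in\fX$ such that $x_n$ lies in a core for all $n\ge m$. Define $Y_m'$ in the same way, with $A_n^\circ$ in place of the cores. By (B3), every vertex of $X_n$ has a lift in $B_{n+1}$ outside the cores. So $Y_m$ and $Y_m'$ are nowhere dense. Their countably many translates cover the points of $\fX$ on $A$-leaves and on the leaves $L_z$. By Proposition \ref{P:other}, the generic leaf is $T$.

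By (B3), each $Y_m$ is also null, which settles the case $M=T$. If $M\neq T$, then $\mu\{x:x_{n+1}\in B_{n+1}\}\le2^{-n}$ by (A1). By the Borel--Cantelli lemma almost every leaf is an $A$-leaf, and Proposition \ref{P:A} applies.
\end{proof}

\subsection{Proofs of the theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) If $T$ is the plane or the Cantor tree, the assertion was proved in Section \ref{ss:leaves}. If $T$ is the Loch Ness monster or the blooming Cantor tree, apply that construction to the plane or the Cantor tree respectively, with the same $M$ and $(S_z)$. Then, as in \cite{AB}, replace a disc in $X_0$, and each of its lifts to each $X_n$, by a handle. Every leaf keeps its end space, and all its ends become non-planar. So the leaves $M$ and $S_z$ keep their homeomorphism types, and the others become $T$. The new base has genus $3$, and so it covers the surface of genus $2$.

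(2) The bound is Proposition \ref{P:two}. For the examples, let $\pi$ act on the $p$-adic integers $\varprojlim\Z/p^n\Z$, with $\alpha$ and $\beta$ acting trivially. If $a$ acts by $x\mapsto x+1$ and $b$ acts trivially, all Schreier graphs are lines. If $a$ acts by $x\mapsto-x$ and $b$ by $x\mapsto1-x$, a Schreier graph is a ray when it contains a fixed point of $a$ or $b$, and a line otherwise. This gives one ray for $p=2$ and two for $p=3$. In these examples every vertex carries a loop or a double edge labelled $b$, so the leaves are ladders and Loch Ness monsters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity follows from (K1), (K2), Lemmas \ref{L:analytic} and \ref{L:annulus}, and Proposition \ref{P:two}. The last of these also shows that if $T$ is the ladder then so is $M$, since finitely many leaves form a null set. \emph{Accordingly, when $T$ is the ladder, condition (2) of Theorem \ref{T2} is to be read as including the requirement $M=T$, exactly as in Theorem \ref{T1}(3).} For sufficiency, apply Theorem \ref{T3}(1) to a Borel family parametrising $\mathcal S$. If $T$ is the ladder, use the examples just given.
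\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity follows from (K1), Lemma \ref{L:analytic} and Proposition \ref{P:two}. For sufficiency, replace each end space $E$ by the surface with triple $(\infty,E,E)$, and apply Theorem \ref{T3}.
\end{proof}

\section{Conclusions}\label{s:concl}

Apart from the classical restrictions on typical leaves and the rigidity of the $2$-ended case, analyticity is the only constraint on the end spaces in a weak solenoid. It is a real constraint. For example, if every countable end space occurs in a weak solenoid, then so does an uncountable one.

Theorem \ref{T1} also holds over any prescribed closed manifold whose fundamental group has a finite index subgroup mapping onto a non-abelian free group. Indeed, a further finite index subgroup maps onto the free group of rank $4$, and hence onto $\pi$, and pulling back the action does not change the ends of its Schreier graphs.

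We have not classified non-orientable leaves up to homeomorphism. Also, Theorem \ref{T3} realises the multiplicities given by any Borel family, but we do not claim that these are the only ones possible, since the set of leaves need not be a standard Borel space.

\begin{Q}
Which functions, assigning a cardinal to each end space, count the leaves of some weak solenoid?
\end{Q}

\end{document}
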